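\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\title{Rational Inattention and the Price of Questions:\\ Coding Theorems for Perceptual Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsection*{Abstract}

Shannon's coding theorem derives the standard cost of information from a flat price per yes or no question. This paper lets the price depend on the two events that a question separates, though not on their probabilities, and determines every cost that can result. These are exactly the costs that satisfy three axioms. When a question is priced by how hard its answers are to tell apart, the cost of a signal is its mutual information with the state conditional on a noisy percept, integrated over perceptual effort. This gives coding theorems for Multisource Shannon Entropy and for the Shannon neighborhood-based costs. A uniformly posterior-separable cost can be approximated by costs derived from priced questions if and only if it is concave in the prior.

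\section{Introduction}

The predictions of a model of rational inattention (RI) depend on the cost of information, so it matters where that cost comes from. For Shannon Entropy there is a classical answer. An agent who pays one unit for each yes or no question, and who handles many independent decisions together, can produce any signal at a cost per decision equal to its mutual information with the state, and can do no better (Shannon, 1948; Sims, 2003).

A flat price leaves no room for perceptual distance, and experimental subjects do find similar states harder to tell apart (Dean \& Neligh, 2023). Walker-Jones (2019) responds by letting questions differ in cost. His measure, Multisource Shannon Entropy (MSSE), is the least cost of learning the state completely. He then \emph{defines} the cost of a noisy signal as the expected reduction in MSSE. This leaves open whether an agent who asks questions can obtain the signal at that cost. It also leaves open which other costs can be derived from a price for each question.

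This paper settles both issues in Shannon's setting of many independent decisions. Theorem 1 characterizes all the costs that come from a bounded, belief-free list of prices. No smoothness or separability is assumed. The main axiom says that an agent can always ignore part of what she knows, and pays extra only to correlate the noise in a new signal with the part she ignores.

Theorem 2 computes the cost when the price of a question reflects the perceptual distance between its answers. If effort $t$ yields the noisy percept $Y_t$ of the state $\omega$, then a signal $S$ costs
$$\int_0^T I(S;\omega\mid Y_t)\,dt .$$
Shannon's cost, the reduction in MSSE, and the Shannon neighborhood-based costs are special cases. For MSSE the result also holds for a single decision, up to a logarithmic error. The strategies that attain these costs ask the \emph{hard} questions first, because their answers leave possibilities that are far apart.

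\subsection{Literature Review}

Walker-Jones (2023, 2025) develops the behavioral theory, axioms and identification of his measure. Other costs with perceptual distance include the neighborhood-based costs of H\'ebert and Woodford (2021), the log-likelihood ratio cost of Pomatto, Strack, and Tamuz (2023), and the nested entropies of Bloedel, Denti, and Pomatto (2025). To my knowledge, none of these has been derived from optimal coding with priced questions.

A second literature derives costs from sequential learning about a single state (Morris \& Strack, 2019; H\'ebert \& Woodford, 2023). Denti, Marinacci, and Rustichini (2022) show that the usual RI costs conflict with the idea that the price of an experiment does not depend on beliefs. Bloedel and Zhong (2025) characterize sequentially optimized costs when primitive prices may depend on beliefs. When they may not, the only regular, uniformly posterior-separable cost that survives is the two-state Wald cost. The results below show that a much larger class becomes available when decisions are pooled. The necessity of concavity in the prior is familiar from these single-decision models, and the contribution of Corollary 1 is its sufficiency. Li and Liu (2026) study a different large-scale limit, in which many signals about one state are produced by sampling a fixed experiment.

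The proofs borrow from information theory. The flat-price case is channel simulation (Bennett, Shor, Smolin, \& Thapliyal, 2002; Harsha, Jain, McAllester, \& Radhakrishnan, 2010; Li \& El Gamal, 2018). Asking hard questions first is a form of the binning of Wyner and Ziv (1976), and letting a less informed party complete a description resembles the cooperative coding of Kaspi and Berger (1982). The analysis of that strategy adapts the Poisson matching lemma of Li and Anantharam (2021). Appendix 1 uses a counting property of random codes of the kind found in Csisz\'ar and Narayan (1988), and a potential function in the spirit of Ma and Ishwar (2010).

\subsection{Organization of Paper}

Section 2 fixes notation and gives two examples. Section 3 introduces price lists and states the two main theorems. Section 4 describes choice. Section 5 compares the results with existing models and returns to the examples, and Section 6 concludes. Proofs are in the appendices.

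\section{Rational Inattention and Shannon Entropy}

The state $\omega$ lies in a finite set $\Omega$ with at least two elements and has prior $\mu$. A \textbf{signal} $S$ is a random variable with values in some finite set $\mathcal S$. Logarithms are in base 2. We write $H$ for entropy, $h$ for binary entropy, and $I$ for mutual information.

A \textbf{cost function} assigns a number $C(\tau)\ge0$ to each joint law $\tau$ of a state and a signal, and so covers all priors. It ignores the names of signal values and any values of probability zero. We write $C(S)$ for the cost of the law of $(\omega,S)$, and $C(U,S)$ for the cost of the pair $(U,S)$. The expected cost of $S$ to an agent who has seen $V$ is
$$C(S\mid V)=\sum_v \Pr(V=v)\,C\big(\text{law of }(\omega,S)\text{ given }V=v\big).$$

Following Caplin, Dean, and Leahy (2022), $C$ is \textbf{uniformly posterior-separable} (UPS) if
\begin{equation}\label{ups}
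C(S)=G(\mu)-\E\,G(\mu(\cdot\mid S))
\end{equation}
for a concave measure of uncertainty $G$, which we take to be continuous on $\Delta(\Omega)$. Such costs satisfy $C(U,S)=C(U)+C(S\mid U)$. Shannon's cost is the case $G=H$.

To define MSSE, take successively finer partitions $\mathcal P_0,\dots,\mathcal P_M$ of $\Omega$, where $\mathcal P_0$ is trivial and $\mathcal P_M$ consists of singletons, and multipliers $0=\lambda_0<\lambda_1<\dots<\lambda_M$. Then
\begin{equation}\label{msse}
G(\mu)=\sum_{k=1}^M\lambda_k H\big(\mathcal P_k(\omega)\mid\mathcal P_{k-1}(\omega)\big).
\end{equation}

\subsection{Example 1: Hard Questions First}

A dial has eight equally likely positions. A question that can be settled by seeing the quadrant, $\{1,2\}$, $\{3,4\}$, $\{5,6\}$ or $\{7,8\}$, costs $\lambda_1$. Any other question costs $\lambda_2>\lambda_1$. The agent needs to know the sector, $\{2,3\}$, $\{4,5\}$, $\{6,7\}$ or $\{8,1\}$.

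Learning the quadrant and then the position costs $2\lambda_1+\lambda_2$. Suppose she instead begins by asking whether the dial is in $\{2,3,6,7\}$. Either answer leaves two opposite sectors, and one cheap question separates them. She pays $\lambda_1+\lambda_2$, which is exactly the reduction in MSSE.

\subsection{Example 2: A Cost That No Prices Can Produce}

Let $\Omega=\{0,1\}$ and let $G(\mu)$ be the variance of the state. Consider a coin that is fair in state 0 and lands heads with probability $3/4$ in state 1. When $q=\mu(1)$ is small, one toss costs $q^2/4+O(q^3)$, while two independent tosses cost $9q^2/16+O(q^3)$. An agent who could produce one toss by asking questions could simply repeat the procedure, and would pay at most twice as much. So a UPS cost need not have a foundation in priced questions.

\section{The Cost of Optimal Questioning}

\subsection{Formal Setting}

The agent faces a \textbf{batch} of $n$ problems whose states $X=(X_1,\dots,X_n)$ are independent draws from $\mu$. A \textbf{question} is an unordered pair of disjoint nonempty sets $A,B\subset\Omega^n$. It is asked when the states that remain possible are $A\cup B$, and it reveals which of the two sets contains $X$.

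A \textbf{selection} is a map $\pi:\Omega^n\to\Omega^m$ that lists $m$ distinct coordinates in some order. A \textbf{price list} is a bounded function $p\ge0$ on the questions of all batch sizes such that, for every selection $\pi$,
\begin{equation}\label{cons}
p(A,B)\le p(A',B')\quad\text{whenever }\pi(A)\subseteq A'\text{ and }\pi(B)\subseteq B'.
\end{equation}
Thus a question does not become more expensive when possibilities are eliminated, when problems are reordered, or when irrelevant problems are added. Prices may depend on which states remain possible, but not on their probabilities.

A \textbf{plan} starts from $\Omega^n$, asks questions adaptively, and ends by announcing signals $S_1,\dots,S_n\in\mathcal S$. A \textbf{strategy} is a lottery over the finitely many plans, drawn independently of $X$. Let $K_n(\tau)$ be the least expected total price of a strategy under which the pairs $(X_j,S_j)$ are independent with law $\tau$. Condition (\ref{cons}) gives $K_{n+m}\le K_n+K_m$, so the limit
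$$C_p(\tau)=\lim_{n\to\infty}K_n(\tau)/n$$
exists. We say that $p$ \textbf{generates} $C_p$. Nothing is lost by requiring exact and independent copies of $\tau$.

\head{Lemma 1.} \emph{Let $J$ be an independent uniform index in $\{1,\dots,n\}$. A strategy under which $(X_J,S_J)$ has law $\tau$ has expected price at least $nC_p(\tau)$.}

\subsection{Axioms}

The axioms involve one constant $\lambda>0$. Each is imposed at every prior.

\head{Axiom 1 (Free Disposal):} If $S$ is independent of $\omega$ given $S'$, then $C(S)\le C(S')$.

\head{Axiom 2 (Bounded Price per Bit):} $C(S)\le\lambda I(S;\omega)$.

\bigskip
The first axiom lets the agent discard information. The second says that she is no worse off than an agent who pays $\lambda$ for every question.

\head{Axiom 3 (Knowledge Can Be Ignored):} If $V$ is a function of $U$, then
$$C(U,S)\le C(U)+C(S\mid V)+\lambda I(S;U\mid\omega,V).$$

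An agent who knows $U$ may go on to acquire $S$ as if she knew only $V$. This produces noise in $S$ that is unrelated to the rest of $U$, and the last term pays for any correlation she wants. With $V=U$, Axiom 3 is the subadditivity behind the sequential learning-proofness of Bloedel and Zhong (2025). With $V$ constant, it excludes Example 2.

\head{Theorem 1.} \emph{A cost function is generated by a price list if and only if it satisfies Axioms 1--3 for some $\lambda$. More precisely:}
\begin{enumerate}
\item[(a)] \emph{If $p\le\lambda$, then $C_p$ satisfies the axioms with constant $\lambda$.}
\item[(b)] \emph{If $C$ satisfies the axioms with constant $\lambda$, then for every $\Lambda>\lambda$ some price list $p\le\Lambda$ generates $C$.}
\end{enumerate}

The difficult part is (b). A single list must make every signal available at its stated cost under every prior. It must also defeat every attempt to exploit, for one signal, the cheap questions that were meant for another.

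Call $C$ \textbf{concave in the prior} if it is concave in $\mu$ whenever the law of $S$ given $\omega$ is held fixed.

\head{Corollary 1.} \emph{Let $C$ be UPS.}
\begin{enumerate}
\item[(a)] \emph{$C$ is generated by a price list if and only if, for some $\lambda$ and all priors and signals,}
\begin{equation}\label{star}
C(U,S)\le C(U)+C(S)+\lambda I(S;U\mid\omega).
\end{equation}
\item[(b)] \emph{$C$ is a uniform limit of costs generated by price lists if and only if it is concave in the prior.}
\end{enumerate}

\subsection{Perceptual Distance and Total Uncertainty}

The lists built for Theorem 1 are tailored to the cost. We now start from perception and let it determine the prices.

For each effort level $t\in[0,T)$, let $Y_t$ be a \textbf{percept} of the state. It takes values in a standard Borel space, and its law given $\omega$ is measurable in $t$. More effort gives a better view, in that $Y_t$ is a garbling of $Y_{t'}$ when $t<t'$. Effort $T<\infty$ settles any question. For instance, states may be points of $\mathbb R^d$, and $Y_t$ may be the state plus Gaussian noise of precision $t$. In a batch, the percepts of the coordinates are independent given $X$.

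Let $e_t(A,B)\in[0,1/2]$ be the infimum, over randomized tests of $A$ against $B$ that use the effort-$t$ percepts, of the largest error probability at a state in $A\cup B$. It is small when the two events are perceptually far apart. Two natural prices are
$$p^\delta(A,B)=\int_0^T\mathbf 1\{e_t(A,B)>\delta\}\,dt,\qquad p^*(A,B)=\int_0^T h(e_t(A,B))\,dt .$$
The first is the effort needed to answer with error at most $\delta\in(0,1/2)$. The second charges for each unit of effort in proportion to the doubt that remains. Both satisfy (\ref{cons}), since a test for $(A',B')$ is also a test for $(A,B)$. Percepts only set prices. As in Walker-Jones (2019), the answer to a question is determined by the state.

For a signal $S$, taken to be independent of $Y_t$ given $\omega$, define
\begin{equation}\label{cy}
C_Y(S)=\int_0^T I(S;\omega\mid Y_t)\,dt .
\end{equation}

\head{Theorem 2.} \emph{The price list $p^*$ generates $C_Y$. If $Y_t$ is uninformative for all $t$ below some $t_0>0$, then also}
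$$\frac{C_Y}{1+h(\delta)T/t_0}\le C_{p^\delta}\le C_Y .$$

So the two ways of pricing agree as $\delta\to0$. In words, for every $t$ the agent must ask about $I(S;\omega\mid Y_t)$ questions per decision that are too hard for effort $t$, and one strategy meets all these bounds together.

The cost $C_Y$ is UPS, with total uncertainty $G(\mu)=\int_0^T H(\omega\mid Y_t)\,dt$. The rule that a signal costs the expected reduction in the cost of learning everything is therefore a \emph{consequence} of optimal questioning at perceptual prices.

\section{Inattentive Learning with Priced Questions}

\subsection{Rationally Inattentive Agent's Problem}

In each problem the agent picks an option $a$ from a finite set and receives $v_a(\omega)$. Let $\Pi_n$ be her best expected payoff per decision, net of the prices she pays, in a batch of size $n$. The corresponding RI problem treats the chosen option as the signal:
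\begin{equation}\label{ri}
\sup_{\Pr(a\mid\omega)}\ \E\,v_a(\omega)-C_p(a).
\end{equation}

\subsection{Behavior of a Rationally Inattentive Agent}

\noindent\textbf{Theorem 3.} \emph{For every price list, $\Pi_n$ converges to the value of (\ref{ri}). If $C_p=C_Y$, then every limit point of the average choice probabilities of optimal strategies solves (\ref{ri}). In that case every solution satisfies, at each state of positive probability,}
$$\Pr(a\mid\omega)=\frac{2^{(v_a(\omega)+\alpha_a(\omega))/T}}{\sum_b2^{(v_b(\omega)+\alpha_b(\omega))/T}},\qquad
\alpha_a(\omega)=\int_0^T\E\big[\log\Pr(a\mid Y_t)\,\big|\,\omega\big]\,dt,$$
\emph{where $2^{-\infty}=0$.}

\bigskip
Choice is logit, with a bias toward the options that are often chosen in states that look like $\omega$. Uninformative percepts give the formula of Mat\v{e}jka and McKay (2015). Percepts that are partitions give Theorem 2 of Walker-Jones (2019).

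\section{Comparisons with the Standard Models}

\subsection{MSSE and Neighborhood-Based Costs}

\noindent\textbf{Corollary 2.}
\begin{enumerate}
\item[(a)] \emph{Charge $\lambda_k$ for a question, where $k$ is the least index such that $\mathcal P_k(X_1),\dots,\mathcal P_k(X_n)$ determine its answer. This list generates the expected reduction $C$ in MSSE. Moreover, for a single decision,}
$$C(S)\le K_1(S)\le C(S)+4M\lambda_M\log\big(4+I(S;\omega)\big).$$
\item[(b)] \emph{For any finitely many neighborhoods $\Omega_i\subseteq\Omega$ and weights $c_i>0$, the cost $\sum_ic_i\,\mu(\Omega_i)\,I(S;\omega\mid\omega\in\Omega_i)$ is generated by $p^*$ for a suitable percept.}
\end{enumerate}

The error term in (a) has no separate dependence on the number of states. Part (b) covers the Shannon case of H\'ebert and Woodford (2021) with any pattern of overlap.

Part (a) lets a hard question mention easier attributes at no extra charge, and this assumption matters. Let the state consist of two independent fair bits. Suppose that a question costs $\lambda_1$ if the first bits settle it, otherwise $\lambda_2$ if the second bits settle it, and otherwise $\lambda_1+\lambda_2$. Given either attribute, the $n$ parities in a batch carry $n$ bits of information. For each attribute, the agent must therefore ask on average $n$ questions that it cannot settle. The parity then costs at least $\lambda_1+\lambda_2$, while the reduction in MSSE is $\lambda_2$.

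\subsection{Example 1 Revisited}

By Corollary 2, $\lambda_1+\lambda_2$ is the least cost of learning the sector, for one dial or for many. The symmetry of the dial plays no essential role. In general the hard questions reveal a random label of the desired signal, one digit at a time. The signals that match the label become sparse, and cheaper questions can then separate them.

\subsection{Example 2 Revisited}

The cost of one toss is strictly convex in the prior near $q=0$. By Corollary 1, the variance cost cannot even be approximated with priced questions. Like every UPS cost it is sequential learning-proof, so Axiom 3 is strictly stronger than the subadditivity that sequential optimization alone requires.

\section{Conclusion}

The coding argument for Shannon's cost extends well beyond flat prices. Three axioms describe everything it can deliver, and pricing by perceptual distance delivers a single formula that contains MSSE and the Shannon neighborhood-based costs. The results share the idealizations of Shannon's theorem: decisions are pooled, except in the single-decision bound of Corollary 2, and designing a plan is free.

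\section*{Appendix 1}

We call the agent's initial randomization the \emph{seed}. Given the seed, she can learn any function of $X$ by asking for the digits of a prefix code. By (\ref{cons}), she can also run any plan on any sub-batch at any time, and pay no more than its listed prices. In both cases she skips questions whose answers she can deduce.

We use the following standard facts.
\begin{itemize}
\item A Huffman code has expected length at most the entropy plus one. There are prefix codes for the integers $b\ge1$ with lengths at most $1+2\log b$, and at most $1+\log b+2\log(1+\log b)$ (Elias, 1975).
\item The \emph{joint type} of two sequences of length $m$ is the empirical law $\tau$ of their pairs of entries, and $I(\tau)$ is its mutual information. If there are $d$ possible pairs, there are at most $(m+1)^d$ joint types. For fixed $x$ and a sequence $s$ with i.i.d.\ entries, joint type $\tau$ has probability at most $2^{-mI(\tau)}$. It has probability at least $(m+1)^{-d}2^{-mI(\tau)}$ if its marginals are the type of $x$ and the law of the entries (Csisz\'ar \& K\"orner, 2011, Chapter 2).
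\item For any finite random variables $\Xi$ and $R$, the joint law can be realized with $R$ a function of $(\Xi,Z)$, where $Z$ is independent of $\Xi$ and $H(R\mid Z)\le I(\Xi;R)+\log(1+I(\Xi;R))+4$. This is the \emph{representation lemma} (Li \& El Gamal, 2018, Theorem 1).
\end{itemize}

\head{Proof of Lemma 1.} Let the strategy have expected price $P$, let $p\le\Lambda$, and fix $\varepsilon\in(0,1)$. In a large batch of size $N$, use the seed to define a function $\tilde S$ of $X$ such that the pairs $(X_j,\tilde S_j)$ are i.i.d.\ with law $\tau$. The agent asks how many times each pair occurs. Call these the target counts.

She relabels the problems by an independent uniform permutation. She runs independent copies of the strategy on the first $\lfloor(1-\varepsilon)N/n\rfloor$ groups of $n$ problems, asks for the resulting counts of pairs, and learns the states of the other problems. If no count exceeds its target, she assigns the remaining signals so that the targets are met. Otherwise she learns $X$ and assigns all signals so that they are met. Both assignments follow fixed rules in the relabeled order.

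Given $X$ and the targets, the law of her output is invariant under the permutations that fix $X$. It is therefore uniform on the sequences that meet the targets, as is the law of $\tilde S$. So she produces exact i.i.d.\ copies of $\tau$. Pairs of $\tau$-probability zero never occur, and by the law of large numbers the chance that any other count exceeds its target vanishes. Counts take $O(\log N)$ questions. Hence $K_N(\tau)\le NP/n+\varepsilon N\Lambda\log|\Omega|+o(N)$. Divide by $N$, let $N\to\infty$, and then let $\varepsilon\to0$. $\blacksquare$

\head{Proof of Theorem 1(a).} Axiom 1 holds because the seed can be used to garble the output. Axiom 2 follows by applying the representation lemma to $X$ and $S^n=(S_1,\dots,S_n)$, putting $Z$ in the seed, and using a Huffman code.

For Axiom 3, the agent first produces $U^n$, and hence $V^n$, at expected price $nC_p(U)+o(n)$. Let $\tau_v$ be the law of $(\omega,S)$ given $V=v$. Let $R$ specify, independently for each $v$ and each $m\le n$, a plan drawn from an optimal strategy for $m$ copies of $\tau_v$. Running the plans in a realization $r$ on the sub-batches $\{j:V_j=v\}$ gives an output $O(r,X,V^n)$ and a total listed price $P(r,X,V^n)$.

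Write $\sigma_U(s)=\prod_j\Pr(s_j\mid X_j,U_j)$ and $\sigma_V(s)=\prod_j\Pr(s_j\mid X_j,V_j)$. If $R$ is independent of $(X,V^n)$, then $O$ has conditional law $\sigma_V$. If $n_v$ is the size of sub-batch $v$, then
$$\E P(R,X,V^n)=\sum_v\E K_{n_v}(\tau_v)=nC_p(S\mid V)+o(n).$$
Now define $R'$ by
$$\Pr(R'=r\mid X,U^n)=\Pr(R=r)\,\frac{\sigma_U(O(r,X,V^n))}{\sigma_V(O(r,X,V^n))}.$$
Almost surely $\sigma_U$ is absolutely continuous with respect to $\sigma_V$. So this is a probability law, and the output of $R'$ has the required conditional law $\sigma_U$. Averaging over $U^n$ given $(X,V^n)$ turns $\sigma_U$ into $\sigma_V$. Thus $R'$ is independent of $(X,V^n)$ and distributed as $R$, and its plans have the same expected listed price. The display also gives $I(R';X,U^n)=nI(S;U\mid\omega,V)$.

Apply the representation lemma to $(X,U^n)$ and $R'$, with a fresh part $Z$ of the seed. The agent knows $U^n$ and $Z$, so $R'$ is a function of $X$. She learns it with $nI(S;U\mid\omega,V)+O(\log n)$ questions on average, and then runs its plans. Adding the three prices proves Axiom 3. $\blacksquare$

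\bigskip
For part (b) and Corollary 1 we prove a slightly more general statement.

\head{Lemma 2.} \emph{Let $C$ satisfy Axioms 1 and 2 with constant $\lambda$. Let $D$ be a cost function that satisfies Axiom 2 with the same constant and is upper semicontinuous for each signal set. Suppose that}
\begin{equation}\label{two}
C(U,S)\le C(U)+D(S\mid V)+\lambda I(S;U\mid\omega,V)
\end{equation}
\emph{whenever $V$ is a function of $U$. Then for each $\Lambda>\lambda$ there is a price list $p\le\Lambda$ with $C\le C_p\le D$.}

\bigskip
We construct the list, and then prove the two inequalities in Lemmas 4 and 5. Taking $V=U$ in (\ref{two}) gives
\begin{equation}\label{bit}
C(U,S)\le C(U)+\lambda I(S;\omega\mid U).
\end{equation}

\subsection*{The Price List}

Put $k_m=\lfloor\sqrt m\rfloor$, $\gamma_m=1/\log m$ and $\varepsilon_m=\Lambda\gamma_m/\log|\Omega|$. Let $m_0$ be a large constant, depending only on $|\Omega|$, $\lambda$ and $\Lambda$. In particular, $\varepsilon_m\le\Lambda-\lambda$ for $m\ge m_0$. All norms are $\ell_1$ norms.

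A \textbf{code} of length $m\ge m_0$ consists of a joint type $\tau$ on $\Omega\times\{1,\dots,\lfloor\log m\rfloor\}$, signal sequences $s(1),\dots,s(N)$ of length $m$, and disjoint, possibly empty \textbf{cells} $E_1,\dots,E_N\subseteq\Omega^m$, such that:
\begin{enumerate}
\item[(i)] Each $x\in E_i$ has joint type $\tau$ with $s(i)$.
\item[(ii)] $\log N\le m\,[I(\tau)-D(\tau)/\Lambda-\gamma_m]$.
\item[(iii)] For each $u\in\{1,\dots,k_m\}^m$ and each joint type $\kappa$, at most $m^2\max\{1,N2^{-mI(\kappa)}\}$ indices $i$ give $(u,s(i))$ the joint type $\kappa$.
\item[(iv)] If $\nu$ and $\nu'$ are laws on two different cells, their coordinate marginals satisfy $\sum_j\|\nu_j-\nu'_j\|\ge m/\log^3m$.
\end{enumerate}

Call $(A,B)$ \textbf{$m$-cheap} if there are a selection $\pi$ and a code of length $m$ whose cells cover $\pi(A\cup B)$, with no cell meeting both $\pi(A)$ and $\pi(B)$. Set $p(A,B)=\Lambda/m$ for the largest such $m$, and $p(A,B)=\Lambda$ if there is none. Selections compose, so (\ref{cons}) holds.

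\subsection*{The Lower Bound}

Fix a strategy for a batch of size $n$, and let $Z$ be the plan it draws. A \textbf{record} is a function of $(Z,X)$. Up to renaming there are finitely many records. Let $J$ be an independent uniform index. Throughout this subsection, costs refer to the state $\omega=X_J$. Define
$$\Phi(W)=nC(W,J)+\Lambda\Big[I(W;X)-\sum_jI(W;X_j)\Big].$$
The bracket is nonnegative because the $X_j$ are independent.

For records $W$ and $\Gamma$, write $H_w(\Gamma)=H(\Gamma\mid W=w)$ and $I_w(\Gamma)=\sum_jI(\Gamma;X_j\mid W=w)$. The chain rule gives
\begin{equation}\label{inc}
\Phi(W,\Gamma)-\Phi(W)=n[C(W,\Gamma,J)-C(W,J)]+\Lambda\,\E[H_W(\Gamma)-I_W(\Gamma)].
\end{equation}
By (\ref{bit}), it follows that
\begin{equation}\label{hard}
\Phi(W,\Gamma)-\Phi(W)\le\E\big[\Lambda H_W(\Gamma)-(\Lambda-\lambda)I_W(\Gamma)\big].
\end{equation}
The next lemma shows that revealing the cell of a code adds much less.

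\head{Lemma 3.} \emph{Suppose each value $w$ of $W$ is either idle or active. Given an idle value, $\Gamma$ is constant. Given an active value, $\pi(X)\in E_\Gamma$ for a selection and a code of length $m$, which may depend on $w$. Then}
$$\Phi(W,\Gamma)-\Phi(W)\le\sum_{w\text{ active}}\Pr(w)\,\big[r_m-\varepsilon_mI_w(\Gamma)\big],$$
\emph{where $r_m=O(m^{1-1/(3|\Omega|)})$ depends only on $m$, $|\Omega|$ and $\Lambda$.}

\head{Proof.} Partition $\Delta(\Omega)$ by a cubic grid into at most $k_m$ convex pieces of diameter $O(k_m^{-1/|\Omega|})$. Within a piece, entropy varies by at most $\eta_m=O(k_m^{-1/|\Omega|}\log m)$. For an active $w$ and a selected coordinate $j$, let $u_j$ be the piece containing the law of $X_j$ given $W=w$. Let $Q$ be the joint type of $(u,s(\Gamma))$, and let $Q$ be constant for idle $w$. We index the entries of $u$ and $s(i)$ by the selected coordinates.

Say that $J$ is \emph{in} if $W$ is active and $J$ is a selected coordinate, and \emph{out} otherwise. Define four signals:
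\begin{itemize}
\item $U_0=(W,\text{in},u_J)$ if $J$ is in, and $U_0=(W,\text{out},J)$ otherwise;
\item $U=(U_0,Q)$;
\item $V$ lists $W$, $Q$, and whether $J$ is in;
\item $S=s_J(\Gamma)$ if $J$ is in and $mI(Q)<\log N$, and $S$ is blank otherwise.
\end{itemize}
Then $U_0$ is a function of $(W,J)$, $V$ is a function of $U$, and $(U,S)$ is a function of $(W,\Gamma,J)$. Axiom 1 gives $C(W,J)\ge C(U_0)$. Pass from $U_0$ to $U$ by (\ref{bit}), then to $(U,S)$ by (\ref{two}), and then to $(W,\Gamma,J)$ by (\ref{bit}). This yields
\begin{equation}\label{chain}
C(W,\Gamma,J)-C(W,J)\le D(S\mid V)+\lambda\Sigma,
\end{equation}
where
\begin{align*}
\Sigma&=I(U;\omega\mid U_0)+I(S;U\mid\omega,V)+I(\Gamma,J;\omega\mid U,S)\\
&=I(J;\omega\mid U_0)+I(\Gamma;\omega\mid W,J)-I(S;\omega\mid V)+I(S;U\mid V).
\end{align*}
The second line uses the chain rule for $I(\Gamma,J;\omega\mid U_0)$ and the two expansions of $I(S;\omega,U\mid V)$.

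Every conditioning variable here includes $W$. So the right side of (\ref{chain}) is an average over $w$, and the identity for $\Sigma$ holds for each $w$. Idle values contribute zero. Fix an active $w$. Its term of $\Sigma$ is nonnegative, so we may replace its coefficient $\lambda$ by $\ell=\Lambda-\varepsilon_m$.

Given $w$, convexity of the pieces gives $I(J;\omega\mid U_0)\le(m/n)\eta_m$. Given a value of $V$ at which $S$ is not blank, $J$ is uniform on the selected coordinates and independent of $(X,\Gamma)$. So $(\omega,S)$ has law $\tau$ by (i), and $(u_J,S)$ has law $Q$. The contribution of $w$ to $n$ times (\ref{chain}) is therefore at most
$$\ell I_w(\Gamma)+\Lambda m\eta_m-m\,\E\Big[\mathbf 1\{mI(Q)<\log N\}\big(\ell I(\tau)-D(\tau)-\ell I(Q)\big)\,\Big|\,w\Big].$$
By (ii) and $I(\tau)\le\log|\Omega|$, we have $m[\ell I(\tau)-D(\tau)]\ge\Lambda\log N$. The subtracted term is thus at least $\Lambda\,\E[(\log N-mI(Q))^+\mid w]$. On the other hand, (iii) gives
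$$H_w(\Gamma)\le H(Q\mid w)+2\log m+\E\big[(\log N-mI(Q))^+\mid w\big],$$
and counting types gives $H(Q\mid w)\le k_m\log m\,\log(m+1)$. Substituting in (\ref{inc}), the positive parts cancel. The lemma follows with
$$r_m=\Lambda\big[m\eta_m+k_m\log m\,\log(m+1)+2\log m\big].\quad\blacksquare$$

\head{Lemma 4.} \emph{$C_p\ge C$.}

\head{Proof.} Suppose the strategy produces $n$ copies of $\tau$. Let $W_t$ consist of $Z$ and the first $t$ answers, and let it stay fixed after the plan ends. Let $\phi_t$ be the minimum of $\Phi(W)$ over records $W$ that determine $W_t$. Axiom 2 gives $\Phi(Z)=0$, so $\phi_0\le0$. Once all plans have ended, any such $(W,J)$ determines $S_J$, so $\phi_t\ge nC(\tau)$. It suffices to show that $\phi_{t+1}-\phi_t$ is at most the expected price of question $t+1$.

Let $W$ attain $\phi_t$. Each value $w$ determines the next question, if there is one. When its price is $\Lambda/m$, fix a corresponding selection and code, and let $\Gamma$ be the index of the cell containing $\pi(X)$. Let $i_0$ be a most likely index given $w$, and put $\beta=\Pr(\Gamma\ne i_0\mid w)$.

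Refine $W$ in two steps. First reveal the answer where the price is $\Lambda$, and reveal whether $\Gamma=i_0$ where the question is cheap. Then reveal $\Gamma$ where the question is cheap and $\Gamma\ne i_0$. The result determines $W_{t+1}$, since the cell determines the answer to a cheap question.

Apply (\ref{hard}) to the first step and Lemma 3 to the second. A value $w$ with no question contributes zero, and one with price $\Lambda$ contributes at most $\Lambda$. By the chain rule and $\varepsilon_m\le\Lambda-\lambda$, one with price $\Lambda/m$ contributes at most
\begin{equation}\label{cheap}
\Lambda h(\beta)+\beta r_m-\varepsilon_mI_w(\Gamma).
\end{equation}
Let $\nu^i$ be the law of $\pi(X)$ given $w$ and $\Gamma=i$, and let $\Gamma'$ be an independent copy of $\Gamma$ given $w$. Then $\Pr(\Gamma\ne\Gamma'\mid w)\ge\beta$. Pinsker's inequality, the triangle and Cauchy--Schwarz inequalities, and (iv) give
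$$I_w(\Gamma)\ge\frac18\,\E\Big[\sum_{j=1}^m\|\nu^\Gamma_j-\nu^{\Gamma'}_j\|^2\,\Big|\,w\Big]\ge\frac{\beta m}{8\log^6m}.$$
For $m_0$ large, $\varepsilon_mm/(8\log^6m)-r_m\ge\Lambda\sqrt m$. So (\ref{cheap}) is at most
$$\Lambda\max_\beta\big[h(\beta)-\beta\sqrt m\big]=\Lambda\log\big(1+2^{-\sqrt m}\big)\le\Lambda/m.$$
In every case the contribution is at most the price. $\blacksquare$

\subsection*{The Upper Bound}

\noindent\textbf{Lemma 5.} \emph{$C_p\le D$.}

\head{Proof.} Fix a law $\tau_0$ on $\Omega\times\mathcal S$ and a large $n$. Identify $\mathcal S$ with a subset of $\{1,\dots,\lfloor\log n\rfloor\}$, and write $\gamma=\gamma_n$. As in Lemma 1, the seed defines a target $\tilde S$ such that the pairs $(X_j,\tilde S_j)$ are i.i.d.\ with law $\tau_0$. The agent learns the joint type $\tau$ of $(X,\tilde S)$ with $O(\log n)$ questions. The estimates below are conditional on $X$ and $\tau$, and uniform in both.

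For each $\tau$, the seed also contains independent sequences $s(1),s(2),\dots$ whose entries are i.i.d.\ from the signal marginal of $\tau$. Let $i^*$ be the first index such that $(X,s(i^*))$ has joint type $\tau$. The agent will output $s(i^*)$. It is uniform among such sequences, so it has the same conditional law as $\tilde S$.

Put $\rho=I(\tau)-D(\tau)/\Lambda-\gamma$ and $N=\max\{1,2^{\lfloor n\rho\rfloor}\}$. Divide the indices into consecutive blocks of size $N$, and let $b^*=\lceil i^*/N\rceil$. The type estimates give
$$\E b^*\le1+2(n+1)^{|\Omega||\mathcal S|}\,2^{n(D(\tau)/\Lambda+\gamma)}.$$
By Jensen's inequality and the second Elias code, she can learn $b^*$ at expected price at most $nD(\tau)+o(n)$. If $\rho<0$, then $N=1$ and she is done. So suppose $\rho\ge0$, in which case (ii) holds.

On symbols with positive marginal probability, define the score
$$f(x,s)=\sum_j\log\Big[\Big(1-\frac1n\Big)\frac{\tau(x_j,s_j)}{\tau(x_j)\tau(s_j)}+\frac1n\Big].$$
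Each summand lies in $[-\log n,\log n]$. If $(x,s)$ has joint type $\tau$, then $f(x,s)\ge nI(\tau)-2$. For $i$ in block $b^*$, let $E_i$ consist of those $x$ that have joint type $\tau$ with $s(i)$ and satisfy $f(x,s(i'))\le nI(\tau)-n\gamma/2$ for every other $i'$ in the block.

These cells satisfy (i). For large $n$, a point of $E_i$ has joint type $\tau$ with no other sequence of the block, so the cells are disjoint. The function $f(\cdot,s(i))-f(\cdot,s(i'))$ is at least $n\gamma/2-2$ on $E_i$ and at most $2-n\gamma/2$ on $E_{i'}$. It is a sum of functions of single coordinates, each bounded by $2\log n$. Hence $2\log n\sum_j\|\nu_j-\nu'_j\|\ge n\gamma-4$, which gives (iv).

Next, $X\in E_{i^*}$ with probability $1-o(1)$. A freshly drawn sequence $s$ has $\E2^{f(X,s)}=1$. Given $i^*$, each other sequence is either fresh or conditioned on not having joint type $\tau$ with $X$. The latter event has probability at least $1-2^{-n\gamma}\ge1/2$. By Markov's inequality,
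$$\Pr(X\notin E_{i^*})\le2N\,2^{-nI(\tau)+n\gamma/2}\le2^{1-n\gamma/2}.$$

Finally, consider (iii) for a fixed block, a fixed $u$ and a fixed $\kappa$. The count is binomial with mean at most $N2^{-nI(\kappa)}$. By the Chernoff bound it exceeds its limit with probability at most $2^{-n^2}$. There are $2^{O(n\log n)}$ pairs $(u,\kappa)$, so a fixed block violates (iii) with probability at most $2^{-n^2/2}$. The event $b^*\ge b$ depends only on earlier blocks. Thus block $b^*$ violates (iii) with probability at most $2^{-n^2/2}\,\E b^*=o(1)$.

The agent asks whether $X$ lies in the union of the cells, and then asks for the $\log N\le n\log|\Omega|$ binary digits of the position of $i^*$ in its block. With probability $1-o(1)$ the first answer is yes and the block is a code. In that event, at every state that remains possible, $i^*$ is the index of the cell containing that state. Each digit is then $n$-cheap, and together they cost at most $\Lambda\log|\Omega|$. Otherwise they cost $O(n)$.

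Therefore $K_n(\tau_0)/n\le\E D(\tau)+o(1)$. The type $\tau$ converges to $\tau_0$ in probability, and $D$ is bounded and upper semicontinuous. This proves Lemma 5, and with it Lemma 2. $\blacksquare$

\head{Proof of Theorem 1(b).} We apply Lemma 2 with $D=C$, and need only check upper semicontinuity. If $\tau_k\to\tau$, then $\tau_k=(1-\beta_k)\tau+\beta_k\tau'_k$ for some laws $\tau'_k$ and weights $\beta_k\to0$. Let $U=V$ indicate which component is drawn. The axioms give
$$C(\tau_k)\le\lambda h(\beta_k)+C(\tau)+\beta_k\lambda\log|\Omega|.\quad\blacksquare$$

\head{Proof of Corollary 1.} (a) Inequality (\ref{star}) is Axiom 3 with $V$ constant. Conversely, assume (\ref{star}). Axiom 1 follows from concavity of $G$. For a UPS cost, (\ref{star}) reads $C(S\mid U)\le C(S)+\lambda I(S;U\mid\omega)$. Applying this given each value of $V$ and averaging yields Axiom 3.

For Axiom 2, let $F$ be any signal that is uniform on $\{0,1\}$, let $S$ be an independent fair bit, and let $U=F+S$ modulo 2. Then $C(U)=C(S)=0$, $C(U,S)=C(F)$ and $I(S;U\mid\omega)=I(F;\omega)$. So $C(F)\le\lambda I(F;\omega)$, which says that $\lambda H-G$ is midpoint concave. Being continuous, it is concave, and this is Axiom 2.

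(b) Every generated cost satisfies $C(U,S)\le C(U)+C(S)$ when $U$ and $S$ are independent given $\omega$, and so does any limit of such costs. For a UPS cost this reads $C(S\mid U)\le C(S)$. Since $U$ can split the prior in any way, $C$ is concave in the prior.

Conversely, fix $\varepsilon>0$. Choose a smooth concave function $G'$ on $\mathbb R^\Omega$ within $\varepsilon$ of $G$ on $\Delta(\Omega)$, for instance a smoothed minimum of finitely many affine functions. Its UPS cost $C'$ is within $2\varepsilon$ of $C$. The Hessian of $G'$ is bounded on $\Delta(\Omega)$ and $H$ is strongly concave, so $C'$ satisfies Axiom 2 for large $\lambda$.

The function $z\mapsto\|z\|G'(z/\|z\|)$ is Lipschitz on $\mathbb R^\Omega_+$. So there is a constant $L$, independent of the signal set, such that any two joint laws with the same prior satisfy
$$C'(\tau)-C'(\tau')\le L\|\tau-\tau'\|\le\varepsilon+\lambda\,\mathrm{KL}(\tau\,\|\,\tau').$$
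The last step holds for large $\lambda$ by Pinsker's inequality.

Let $\tau$ be the law of $(\omega,S)$ given $U=u$. Let $\tau'$ have the same prior, with $S$ drawn from $\Pr(S\mid\omega)$. The divergences average to $I(S;U\mid\omega)$. Since $C$ is concave in the prior, averaging over $u$ gives
$$C'(S\mid U)\le C(S)+3\varepsilon+\lambda I(S;U\mid\omega).$$
Also $C'(S\mid U)\le\lambda I(S;\omega\mid U)\le\lambda I(S;\omega)+\lambda I(S;U\mid\omega)$. Put $D(S)=\min\{C(S)+3\varepsilon,\ \lambda I(S;\omega)\}$, which is continuous. Applying the two bounds given each value of $V$ shows that $C'$ and $D$ satisfy (\ref{two}). Lemma 2 gives a price list with $C-2\varepsilon\le C_p\le C+3\varepsilon$. $\blacksquare$

\section*{Appendix 2}

\noindent\textbf{Proof of Theorem 2.} \emph{Lower bound.} Take a strategy that produces $n$ copies of $S$. Fix $t$, and let $Y$ be the batch of effort-$t$ percepts, drawn independently of the seed given $X$. Let $F_i$ be the answer to the $i$th question $(A_i,B_i)$, and let $W_i$ consist of the plan and the first $i$ answers. The plan is independent of $(X,Y)$. Data processing, the chain rule and Fano's inequality give
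$$nI(S;\omega\mid Y_t)=I(S^n;X\mid Y)\le\sum_iH(F_i\mid Y,W_{i-1})\le\E\sum_ih\big(e_t(A_i,B_i)\big).$$
Integrating over $t$ shows that $K_n\ge nC_Y$ under $p^*$. If $Y_t$ is uninformative below $t_0$, then $p^\delta\ge t_0$. Hence $p^*\le p^\delta+Th(\delta)\le(1+h(\delta)T/t_0)\,p^\delta$, which gives the other lower bound.

\medskip
\emph{The strategy.} Fix a tolerance $\eta\in(0,1/2)$ and a grid $0=t_0'<\dots<t_r'=T$. For $s\in\mathcal S^n$, let $\sigma(s\mid x)=\prod_j\Pr(s_j\mid x_j)$. For $k<r$, let $q_k(s\mid y)$ be the probability of $s$ given that the percepts at effort $t_k'$ are $y$. Conditional laws on null events are chosen arbitrarily.

The seed gives each $s$ an independent standard exponential variable $\xi_s$, and a \emph{label} consisting of infinitely many independent fair bits. The agent will output
$$g(x)=\arg\min_s\ \xi_s/\sigma(s\mid x),$$
which has law $\sigma(\cdot\mid x)$.

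Call $s'\ne g(x)$ a \emph{rival} at $(k,x,y)$ if $\xi_{s'}/q_k(s'\mid y)\le\xi_{g(x)}/q_k(g(x)\mid y)$. Let $N_k(x,y)$ be the least integer $l\ge0$ such that no rival shares the first $l$ bits of the label of $g(x)$. Let $L_k(x)$ be the least $l\ge0$ such that $\Pr(N_k(x,Y)>l)\le\eta$. This probability is over the percepts at state $x$, with the seed held fixed.

The agent first learns $L_0(X),\dots,L_{r-1}(X)$ with the first Elias code. She then asks in order for the first $L$ bits of the label of $g(X)$, where $L$ is the least length at which all labels differ. This identifies $g(X)$.

Consider the question about bit $i$, where $i>L_k$. Among the signals whose labels match the first $L_k$ answers, pick the one that minimizes $\xi_s/q_k(s\mid Y)$, and report its $i$th bit. At every state that remains possible, this test errs with probability at most $\eta$. So $e_t\le\eta$ for all $t\ge t_k'$. Under $p^*$, and under $p^\delta$ when $\eta\le\delta$, her total payment is therefore at most
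\begin{equation}\label{pay}
\sum_{k<r}(t'_{k+1}-t'_k)L_k+T\sum_{k<r}\big(1+2\log(1+L_k)\big)+Th(\eta)L .
\end{equation}

\medskip
\emph{The estimate.} We will use the elementary bound
\begin{equation}\label{sum}
\sum_{l\ge0}\min\{1,2^{a-l}\}\le a^++2 .
\end{equation}
Together with a union bound over pairs of labels, it gives $\E L\le2n\log|\mathcal S|+2$.

Given $g(x)=s$ and $\xi_s$, each other $\xi_{s'}$ is a standard exponential variable plus a nonnegative constant. So $s'$ is a rival with probability at most $\xi_sq_k(s'\mid y)/q_k(s\mid y)$. Since $\E[\xi_s\mid g(x)=s]=\sigma(s\mid x)$, the expected number of rivals is at most $\sigma(s\mid x)/q_k(s\mid y)$. Each shares the first $l$ bits with probability $2^{-l}$. Thus
\begin{equation}\label{tail}
\Pr(N_k>l)\le\E\min\{1,2^{\iota-l}\},\qquad\iota=\log\frac{\sigma(g(X)\mid X)}{q_k(g(X)\mid Y)} .
\end{equation}

The variable $\iota$ is a sum of $n$ independent copies of a variable $\iota_1$ with mean $I_k=I(S;\omega\mid Y_{t'_k})$. Summing over signal values shows that $\E2^{\iota_1}\le|\mathcal S|$ and $\E2^{-\iota_1}\le1$. For $\theta\in(0,1]$, Markov's inequality and $\min\{1,z\}\le z^\theta$ give
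$$\Pr(L_k>l)\le\eta^{-1}\Pr(N_k>l)\le\eta^{-1}2^{-\theta l}\big(\E2^{\theta\iota_1}\big)^n .$$
Hence $\limsup_n\E L_k/n\le\theta^{-1}\log\E2^{\theta\iota_1}$, and the right side tends to $I_k$ as $\theta\to0$. By (\ref{pay}) and Jensen's inequality, the generated cost is at most
$$\sum_{k<r}(t'_{k+1}-t'_k)I_k+2Th(\eta)\log|\mathcal S| .$$
The function $I(S;\omega\mid Y_t)=I(S;\omega)-I(S;Y_t)$ is bounded and nonincreasing in $t$. Letting $\eta\to0$ and refining the grid gives $C_Y(S)$. $\blacksquare$

\head{Proof of Theorem 3.} By Lemma 1, the net payoff per decision of any strategy is at most the objective of (\ref{ri}) at its average choice probabilities. By the definition of $C_p$, any value of that objective is attainable in the limit. This proves the first claim. The second follows because $C_Y$ is continuous, by dominated convergence.

For the formula we use the variational argument of Blahut (1972). Let $\bar Y=(t,Y_t)$, with $t$ uniform on $[0,T)$. For every kernel $q$,
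$$C_Y(a)=T\,I(a;\omega\mid\bar Y)\le T\,\E\log\frac{\Pr(a\mid\omega)}{q(a\mid\bar Y)},$$
with equality when $q$ is the law of $a$ given $\bar Y$. Fix $q$ at this law for a solution of (\ref{ri}). That solution then also maximizes
$$\sum_\omega\mu(\omega)\sum_a\Pr(a\mid\omega)\big[v_a(\omega)+\alpha_a(\omega)-T\log\Pr(a\mid\omega)\big]$$
with $\alpha$ held fixed, and the maximum is finite. The problem separates across states. In each state of positive probability its unique maximizer is the stated logit. $\blacksquare$

\head{Proof of Corollary 2.} (a) Let $T=\lambda_M$, and let $Y_t=\mathcal P_k(\omega)$ for $\lambda_k\le t<\lambda_{k+1}$. Then $e_t$ is $0$ if the percepts determine the answer and $1/2$ otherwise, so $p^*$ is the stated list. By the chain rule, $\int_0^TH(\omega\mid Y_t)\,dt$ equals (\ref{msse}). Theorem 2 identifies the generated cost, and its proof gives $K_1\ge C$.

For the upper bound, use the strategy above with $n=1$, grid $t'_k=\lambda_k$, and $\eta=0$. Percepts are now functions of the state, so $L_k=N_k$. Since $(\log z)^+\le z$, we have $\E\iota^+\le I_k+\E2^{-\iota}\le I_k+1$. By (\ref{sum}) and (\ref{tail}), $\E L_k\le I_k+3$, and $I_k\le I(S;\omega)$. So (\ref{pay}) gives
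$$K_1(S)\le C(S)+3\lambda_M+M\lambda_M\big[1+2\log(4+I(S;\omega))\big],$$
which implies the stated bound.

(b) Let $T=\sum_ic_i$, and use the same percept $Y$ for all $t$. It draws $i$ with probability $c_i/T$. It reports $i$ if $\omega\in\Omega_i$, and reveals $\omega$ otherwise. The report $i$ has probability $c_i\mu(\Omega_i)/T$ and leads to the belief $\mu(\cdot\mid\Omega_i)$. Hence $T\,I(S;\omega\mid Y)$ is the stated cost. $\blacksquare$

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Bennett, C. H., Shor, P. W., Smolin, J. A., \& Thapliyal, A. V. (2002). Entanglement-assisted capacity of a quantum channel and the reverse Shannon theorem. \emph{IEEE Transactions on Information Theory}, 48.
\item Blahut, R. E. (1972). Computation of channel capacity and rate-distortion functions. \emph{IEEE Transactions on Information Theory}, 18.
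\item Bloedel, A. W., Denti, T., \& Pomatto, L. (2025). Modeling information acquisition: Divergences, duality, and discrete choice. arXiv:2510.03482.
\item Bloedel, A. W., \& Zhong, W. (2025). The cost of optimally acquired information. arXiv:2511.05466. First version 2020.
\item Caplin, A., Dean, M., \& Leahy, J. (2022). Rationally inattentive behavior: Characterizing and generalizing Shannon entropy. \emph{Journal of Political Economy}, 130.
\item Csisz\'ar, I., \& K\"orner, J. (2011). \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems} (2nd ed.). Cambridge University Press.
\item Csisz\'ar, I., \& Narayan, P. (1988). The capacity of the arbitrarily varying channel revisited: Positivity, constraints. \emph{IEEE Transactions on Information Theory}, 34.
\item Dean, M., \& Neligh, N. (2023). Experimental tests of rational inattention. \emph{Journal of Political Economy}, 131.
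\item Denti, T., Marinacci, M., \& Rustichini, A. (2022). Experimental cost of information. \emph{American Economic Review}, 112.
\item Elias, P. (1975). Universal codeword sets and representations of the integers. \emph{IEEE Transactions on Information Theory}, 21.
\item Harsha, P., Jain, R., McAllester, D., \& Radhakrishnan, J. (2010). The communication complexity of correlation. \emph{IEEE Transactions on Information Theory}, 56.
\item H\'ebert, B., \& Woodford, M. (2021). Neighborhood-based information costs. \emph{American Economic Review}, 111.
\item H\'ebert, B., \& Woodford, M. (2023). Rational inattention when decisions take time. \emph{Journal of Economic Theory}, 208.
\item Kaspi, A. H., \& Berger, T. (1982). Rate-distortion for correlated sources with partially separated encoders. \emph{IEEE Transactions on Information Theory}, 28.
\item Li, C. T., \& Anantharam, V. (2021). A unified framework for one-shot achievability via the Poisson matching lemma. \emph{IEEE Transactions on Information Theory}, 67.
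\item Li, C. T., \& El Gamal, A. (2018). Strong functional representation lemma and applications to coding theorems. \emph{IEEE Transactions on Information Theory}, 64.
\item Li, Z., \& Liu, T. (2026). Ranking experiments under sequential sampling. arXiv:2608.19897.
\item Ma, N., \& Ishwar, P. (2010). Infinite-message interactive function computation in collocated networks. arXiv:1001.1763.
\item Mat\v{e}jka, F., \& McKay, A. (2015). Rational inattention to discrete choices: A new foundation for the multinomial logit model. \emph{American Economic Review}, 105.
\item Morris, S., \& Strack, P. (2019). The Wald problem and the relation of sequential sampling and ex-ante information costs. Working paper.
\item Pomatto, L., Strack, P., \& Tamuz, O. (2023). The cost of information: The case of constant marginal costs. \emph{American Economic Review}, 113.
\item Shannon, C. E. (1948). A mathematical theory of communication. \emph{Bell System Technical Journal}, 27.
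\item Sims, C. A. (2003). Implications of rational inattention. \emph{Journal of Monetary Economics}, 50.
\item Walker-Jones, D. (2019). Rational inattention and perceptual distance. arXiv:1909.00888.
\item Walker-Jones, D. (2023). Rational inattention with multiple attributes. \emph{Journal of Economic Theory}, 212.
\item Walker-Jones, D. (2025). Foundation and identification of multi-attribute Shannon entropy. \emph{Games and Economic Behavior}, 150.
\item Wyner, A. D., \& Ziv, J. (1976). The rate-distortion function for source coding with side information at the decoder. \emph{IEEE Transactions on Information Theory}, 22.
\end{list}

\end{document}
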